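# Short proofs for contracts with sequential actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezra, Feldman and Schlesinger proved four theorems on contracts for an agent who acts sequentially: two algorithms and two hardness results. We give short, self-contained proofs of all four. Both algorithms follow from one argument about the agent's value function, with no analysis of his set of optimal strategies. Both hardness results follow directly from Exact Cover by 3-Sets, and both become stronger. Hardness for independent actions now excludes an FPTAS. Inapproximability for correlated actions now holds for exponential factors and does not use the PCP theorem.

## 1. The model and the theorems

There are $n$ actions and $m$ outcomes $0,\dots,m-1$, with rewards $0=r_0\le\dots\le r_{m-1}$. Action $i$ costs $c_i\ge0$ and reveals a random outcome $X_i$.

- In the *independent* model, the $X_i$ are independent and the input lists $p_{ij}=\Pr[X_i=j]$.
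- In the *correlated* model, the input lists the support of the joint distribution, with probabilities.

All input numbers are rational.

A *contract* is a vector $t\in\mathbb R^m_{\ge0}$ of payments, written $t_j$ or $t(j)$. It is *linear* if $t=\alpha r$ with $\alpha\in[0,1]$. A strategy $\pi$ of the agent adaptively takes distinct actions and then hands in an outcome $\omega$, which must be $0$ or a revealed outcome. The agent and the principal receive
$$u_A(t,\pi)=\mathbb E\Big[t(\omega)-\sum_{i\text{ taken}}c_i\Big],\qquad u_P(t,\pi)=\mathbb E[r_\omega-t(\omega)].$$
The agent's *value* is
$$U(t)=\max_\pi u_A(t,\pi)\ge0 .$$
There are finitely many deterministic strategies. Randomized strategies are mixtures of these and cannot beat $U(t)$.

A *best response* is a strategy attaining $U(t)$ that, subject to this, maximizes $u_P(t,\pi)$. We write $u_P(t)$ for the principal's resulting utility and $\mathrm{OPT}$ for its optimum over the allowed contracts. A contract is *$\gamma$-approximate* if $u_P(t)\ge\gamma\,\mathrm{OPT}$.

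The following are the four main theorems of [1]. The parts in bold are new.

**Theorem 1.** In the independent model, an optimal linear contract can be computed in polynomial time.

**Theorem 2.** In the independent model with constant $m$, an optimal contract can be computed in polynomial time.

**Theorem 3.** In the independent model with arbitrary $m$, computing an optimal contract is NP-hard. **This holds even when every input number is a ratio of polynomially bounded integers, and there is no FPTAS unless P = NP.**

**Theorem 4.** In the correlated model with $m=2$, computing a $\gamma$-approximate contract, linear or general, is NP-hard for every constant $\gamma\in(0,1]$. **This holds even for $\gamma=2^{-n^a}$, for any fixed positive integer $a$.**

## 2. Previous proofs and what is new

Theorem 1 was proved independently by Hoefer, Schecker and Schewior [2]. Pashkovich, Skitsko and Xing [3] extended the method to matroid constraints. Like [1], both papers locate the critical values of $\alpha$ and construct a best response at each one. For Theorems 2–4, I know of no proofs other than those in [1].

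**The algorithms.** The proof of Theorem 2 in [1] has four parts:

1. It encodes all optimal strategies, using Weitzman's characterization [4], by two preorders and two families of stopping sets.
2. It builds four families of hyperplanes and shows that this encoding is constant on the relative interior of every face.
3. It reaches a vertex using a bounding box, a compactness lemma and a boundary lemma.
4. It evaluates a contract by perturbing it, bounding the change in reservation values, constructing a best response, and running a dynamic program.

Theorem 1 is proved there by a separate analysis of critical values.

We keep three ideas from [1]: the affine expressions for reservation values, the search over vertices, and the direction $r-t$. The new step is to work only with the function $U$. The capped-value identity of Kleinberg, Waggoner and Weyl [5], reproved below, shows at once where $U$ is affine. One linear program then gives a vertex, and $u_P$ is a difference quotient of $U$. The algorithm never constructs a strategy or breaks a tie, and the same proof gives both theorems.

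**Hardness for independent actions.** The reduction in [1] is from Partition. It proves that optimal contracts have an "equal-spread" form, computes their utility, and positions the maximum by choosing a probability as the root of a quadratic. We borrow its use of two free actions. Our reduction needs no structure theorem, reservation values or calculus, because the cover can be read directly from any nearly optimal contract. The reduction in [1] has one advantage that ours lacks: it uses only three actions.

**Hardness for correlated actions.** The proof in [1] starts from a gap theorem for coverage functions [6], which rests on Feige's multi-prover system [7] and hence on the PCP theorem. We keep its covering actions and its expensive action that always succeeds. The new observation is that no gap theorem is needed: leaving a single element uncovered can wipe out the whole surplus.

The only outside results we use are elementary facts about polyhedra and the NP-completeness of Exact Cover by 3-Sets [8].

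## 3. Proof of Theorems 1 and 2

### The agent's value

**Lemma 5** ([4, 5])**.** Suppose the actions are independent and $\mathbb E(t(X_i)-z_i)^+=c_i$ for every $i$. Put $\kappa_0=t_0$ and $\kappa_i=\min(t(X_i),z_i)$. Then
$$U(t)=\mathbb E\max(\kappa_0,\kappa_1,\dots,\kappa_n).\tag{1}$$

*Proof.* Whether action $i$ is taken is independent of $X_i$. Hence $u_A(t,\pi)=\mathbb E Y$, where
$$Y=t(\omega)-\sum_{i\text{ taken}}(t(X_i)-z_i)^+\ \le\ \max_i\kappa_i .$$

For equality, number the actions so that $z_1\ge\dots\ge z_n$. Take the next action as long as its $z_i$ exceeds every available payment, and then hand in the best-paid outcome. If no action is taken, then $Y=t_0=\max_i\kappa_i$.

Otherwise, let $\ell$ be the last action taken. All payments available before it were below $z_\ell$, so only $\ell$ can contribute to the sum, and $Y=\max_{i\le\ell}\kappa_i$. This number is either $z_\ell$ or the payment at which the agent stopped. In both cases it is at least $z_i\ge\kappa_i$ for all $i>\ell$. ∎

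### Cells

We define a $d$-dimensional cone $K$ of contracts and a family $\mathcal S$ of sets of outcomes.

- For Theorem 2, let $K=\mathbb R^m_{\ge0}$ and $d=m$. Let $\mathcal S$ consist of all sets of outcomes.
- For Theorem 1, where we may assume $r\neq0$, let $K=\{\alpha r:\alpha\ge0\}$ and $d=1$. Let $\mathcal S$ consist of the $m+1$ sets $\{j:j\ge\ell\}$, for $0\le\ell\le m$.

In both cases $r\in K$, and $\mathcal S$ contains $\{j:t_j>z\}$ for every $t\in K$ and $z\in\mathbb R$.

Let $\mathcal L$ be the following list of affine functions of $t$:
$$0,\qquad t_0,\dots,t_{m-1},\qquad z_{i,S}(t)=\frac{\sum_{j\in S}p_{ij}t_j-c_i}{\sum_{j\in S}p_{ij}} .$$
Here $i$ ranges over the actions and $S$ over the members of $\mathcal S$ with positive denominator. The length $N$ of the list is polynomial in both cases.

Each ordering $f_1,\dots,f_N$ of $\mathcal L$ defines a *cell*
$$\{t\in K: f_1(t)\le\dots\le f_N(t)\}.$$
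The cells are closed polyhedra, and they cover $K$.

### Step 1: $U$ is affine on each cell and computable in polynomial time

Let $t\in K$ and put $z_i=\max_S z_{i,S}(t)$. Then
$$\sum_{j\in S}p_{ij}(t_j-z_i)\le c_i\qquad\text{for all }S\in\mathcal S,$$
with equality for some $S$. Among all sets of outcomes, the left side is largest at $\{j:t_j>z_i\}\in\mathcal S$, where it equals $\mathbb E(t(X_i)-z_i)^+$. This expectation is therefore $c_i$, and (1) applies.

For each realization of $X_1,\dots,X_n$, the quantity inside (1) is built from members of $\mathcal L$ by maxima and minima. It therefore equals one fixed member of $\mathcal L$ throughout a cell. Taking expectations shows that $U$ is affine on the cell.

To compute (1), multiply the distribution functions of the independent variables $\kappa_i$. These variables take at most $n+m$ values in total.

### Step 2: some vertex of a cell is an optimal contract

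Take any $t\in K$, a best response $\pi$ to it, and a cell $P$ containing $t$. On $P$, the function $U-u_A(\cdot,\pi)$ is affine and nonnegative, and it vanishes at $t$. Its zero set is thus a nonempty face $F$ of $P$.

The expected payment under $\pi$ is linear and nonnegative on $F$, and $F$ contains no line. So this payment is minimized over $F$ at a vertex $v$, which is also a vertex of $P$. Since $\pi$ is still optimal for the agent at $v$,
$$u_P(v)\ge u_P(v,\pi)\ge u_P(t,\pi)=u_P(t).$$
There are finitely many vertices, so the best one is optimal in $K$.

### Step 3: $u_P$ is a slope of $U$

Let $t\in K$ and $t^\lambda=t+\lambda(r-t)$, which lies in $K$ for $0\le\lambda\le1$. By the definitions of the utilities,
$$U(t^\lambda)=\max_\pi\big[u_A(t,\pi)+\lambda\,u_P(t,\pi)\big].$$
This is a maximum of finitely many lines in $\lambda$. Its right slope at $0$ is the largest slope among the lines with the largest intercept. That is exactly the definition of $u_P(t)$.

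Consider the affine functions $\lambda\mapsto f(t^\lambda)-g(t^\lambda)$, for $f,g\in\mathcal L$, that are not identically zero. Let $\mu$ be the least of their roots in $(0,1]$, or $1$ if there is none. The segment from $t$ to $t^\mu$ lies in one cell. By Step 1,
$$u_P(t)=\frac{U(t^\mu)-U(t)}{\mu}.\tag{2}$$

### The algorithm

Work in the $d$-dimensional span of $K$. Every inequality defining a cell, including $0\le t_j$, compares two members of $\mathcal L$. So every vertex is the unique solution of $d$ equations $f=g$ with $f,g\in\mathcal L$.

> Try all of the at most $N^{2d}$ such systems. For each one with a unique solution that lies in $K$, evaluate (2). Return the best solution.

Since $d$ is constant, the number of operations and all bit lengths are polynomial. By Step 2, the output is optimal in $K$. In the linear case, an output with $\alpha>1$ can be replaced by $\alpha=0$, because then $u_P(\alpha r)\le0\le u_P(0)$. This proves Theorems 1 and 2. ∎

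*Remark.* For constant $m$, this also gives the bound of $O(n^{2m+1})$ arithmetic operations obtained in [1]. Adding a constant to all payments adds that constant to every member of $\mathcal L$ except $0$. So a system with a unique solution must contain an equation $f=0$. This leaves $O(n^{2m-1})$ systems, each handled in $O(n^2)$ operations.

## 4. Proof of Theorem 3

An instance of Exact Cover by 3-Sets consists of a ground set of $3k$ elements and $M$ triples. It is NP-complete to decide whether some $k$ of the triples cover the ground set [8]. Such an *exact cover* contains each element exactly once. We may assume that $k\ge1$ and that every element lies in some triple.

In the reduction, paying much for a "jackpot" outcome is too expensive, and each triple paid more than the jackpot causes a fixed loss. The principal must therefore motivate the search by paying for few triples.

### Construction

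Put
$$p=\frac1{8M},\qquad \varepsilon=\frac{p}{4(k+1)^2}.$$
The outcomes are $0$, the triples (each with reward $2$), and a jackpot $\star$ with reward $2k+4$. There are three kinds of independent actions:

| Action | Cost | Nonzero outcomes |
|---|---|---|
| $a$ | $0$ | $\star$ with probability $1/2$ |
| $b$ | $0$ | each triple with probability $\varepsilon$ |
| one for each element $e$ | $p$ | each triple containing $e$ with probability $p$ |

All remaining probability goes to outcome $0$. The probability that every action yields $0$ is at least $\frac12(1-M\varepsilon-3Mp)\ge\frac14$.

The *welfare* $w(\pi)$ is expected reward minus expected cost. Let $W=\max_\pi w(\pi)$. If $\pi$ is a best response to $t$, then
$$W-u_P(t)=\big(W-w(\pi)\big)+U(t),\tag{3}$$
and both terms on the right are nonnegative.

### An exact cover gives $\mathrm{OPT}\ge W-p/4+\varepsilon$

Let $C$ be an exact cover. Let $t$ pay $1$ for each triple in $C$ and $0$ for every other outcome.

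Some welfare-maximizing strategy takes $a$ and $b$ first, and takes further actions only while it has seen nothing but $0$. Indeed, $a$ and $b$ are free, and an element action cannot improve on a nonzero outcome. Let $\sigma$ act like this strategy, except that it hands in a triple of $C$ whenever it has seen one. This loses reward only when $X_a=\star$ and $X_b\in C$. Hence
$$w(\sigma)=W-\tfrac12k\varepsilon(2k+2)=W-k(k+1)\varepsilon .$$

Every element action has $\mathbb E\,t(X_e)=p=c_e$. So every strategy $\pi$ satisfies
$$u_A(t,\pi)\le\mathbb E\sum_{i\text{ taken}}\big(t(X_i)-c_i\big)=\sum_i\Pr[i\text{ taken}]\,\big(\mathbb E\,t(X_i)-c_i\big)\le k\varepsilon .$$
Equality holds for $\sigma$, because it takes $b$ and sees at most one triple. Thus $\sigma$ is optimal for the agent, and
$$u_P(t)\ge w(\sigma)-k\varepsilon=W-k(k+2)\varepsilon=W-p/4+\varepsilon .$$

### Any contract with $u_P(t)>W-p/4$ gives an exact cover

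Let $\pi$ be a best response to such a contract $t$. By (3),
$$W-w(\pi)<p/4=(k+1)^2\varepsilon,\qquad U(t)<p/4 .$$
Let $C$ be the set of triples that are paid strictly more than $\star$.

*$C$ has at most $k$ triples.* When $X_b\in C$, the agent almost surely does not hand in $\star$. Otherwise he would gain by taking the free action $b$ at the end, if he has not yet done so, and switching to a better-paid outcome.

Now modify $\pi$ to take $a$ at the end, if necessary, and to hand in $\star$ whenever it is available. This never loses reward, and it gains at least $2k+2$ when $X_a=\star$ and $X_b\in C$. Therefore $W-w(\pi)\ge|C|(k+1)\varepsilon$, which gives $|C|\le k$.

*$C$ covers every element.* Taking $a$ alone shows that $t(\star)/2\le U(t)$, so $t(\star)<p$. Suppose that $e$ is uncovered. Then every nonzero outcome of action $e$ pays at most $t(\star)$, which is less than the action's cost.

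It follows that $\pi$ almost surely does not take $e$. Otherwise the agent could replace that action by a private random draw from the same distribution, handing in $0$ whenever $\pi$ calls for the simulated outcome. Each such replacement saves $p$ and loses at most $t(\star)$.

With probability at least $1/4$, the strategy $\pi$ stops having seen only $0$. Modify it to take $e$ at that point and hand in $X_e$. The conditional gain in welfare is at least $2p-p=p$. So $W-w(\pi)\ge p/4$, a contradiction.

Thus at most $k$ triples cover all $3k$ elements, and $C$ is an exact cover.

### Conclusion

Suppose an exact cover exists. Then for any contract with $u_P(t)>\mathrm{OPT}-\varepsilon$, the triples paid more than $\star$ form one. Checking these triples decides the instance.

All numbers in the construction are ratios of polynomially bounded integers. Since $\mathrm{OPT}\le2k+4$, relative error $\varepsilon/(2k+5)$ suffices, and this is inverse polynomial. So an FPTAS would also decide the instance. ∎

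## 5. Proof of Theorem 4

Start again from Exact Cover by 3-Sets. By decreasing $\gamma$ if necessary, assume that it is rational. Put
$$B=3k(k+1),\qquad R=B+1,\qquad s=R-\gamma/2,$$
so that $B<s<R$.

The outcomes are failure ($0$) and success ($1$), with $r_1=R$. Dividing all rewards and costs by $R$ gives the normalization $r_1=1$ used in [1].

Nature draws one uniformly random element $x$ of the ground set. Each triple is an action of cost $6k$ that succeeds exactly when it contains $x$. One further *safe* action costs $s$ and always succeeds. There are $n=M+1$ actions, and the support has size at most $3k$.

Trying the triples of an exact cover until one succeeds always gives success. Its expected cost is $6k\cdot\frac{k+1}2=B$.

**Lemma 6.** Suppose a strategy avoids the safe action, has expected cost $c$, and hands in success with probability $q$. Then $c\ge Bq$. If there is no exact cover, then $c\ge Rq$.

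*Proof.* Let $T_1,\dots,T_\ell$ be the triples that the strategy tries while all attempts fail, ending when it stops or the ground set is covered. Let $u_j\ge3(k-j)$ be the number of elements outside $T_1\cup\dots\cup T_j$. The first $j$ attempts all fail with probability $u_j/(3k)$, so
$$c\ge2\sum_{j=0}^{\ell-1}u_j,\qquad q\le1-\frac{u_\ell}{3k}\le\frac\ell k .$$

If $\ell<k$, then
$$c\ge3\ell(2k-\ell+1)\ge3\ell(k+2)\ge3k(k+2)\,q\ge Rq .$$

If $\ell\ge k$, the first $k$ terms of the sum give $c\ge B\ge Bq$. Suppose also that there is no exact cover, so that $u_k\ge1$. For $\ell>k$ we get $c\ge B+2\ge Rq$. For $\ell=k$ we get $Rq\le R-R/(3k)\le B\le c$. ∎

Stopping instead of taking the safe action saves at least $s$ and loses at most $t_1$ in payment. So if $t_1<s$, every optimal strategy almost surely avoids the safe action. If $t_1=s$, some optimal strategy avoids it.

**If an exact cover exists,** consider the contract $(0,B)$. By Lemma 6 the agent's value is $0$, and searching through the cover attains it. Hence $\mathrm{OPT}\ge R-B=1$. A $\gamma$-approximate contract $t$, inducing success probability $q$, then has $\gamma\le u_P(t)\le q(R-t_1)$. Therefore
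$$t_1\le R-\gamma<s .$$

**If no exact cover exists,** consider the contract $(0,s)$. By Lemma 6 the agent's value is again $0$, and the safe action alone attains it. Hence $\mathrm{OPT}\ge R-s>0$. On the other hand, any contract with $t_1<s$ has $u_P(t)=Rq-c-U(t)\le0$, by Lemma 6 applied to its best response. So every $\gamma$-approximate contract has
$$t_1\ge s .$$

Comparing $t_1$ with $s$ therefore decides the instance. The contracts $(0,B)$ and $(0,s)$ are linear, so the argument applies equally to linear and general contracts. The reduction takes polynomial time whenever $\gamma$ can be written down in polynomial time, which includes $\gamma=2^{-n^a}$. ∎

## References

1. T. Ezra, M. Feldman and M. Schlesinger. *Contract design for sequential actions.* arXiv:2403.09545.
2. M. Hoefer, C. Schecker and K. Schewior. *Designing exploration contracts.* arXiv:2403.02317.
3. K. Pashkovich, J. Skitsko and Y. Xing. *Sequential linear contracts on matroids.* arXiv:2602.03543.
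4. M. L. Weitzman. *Optimal search for the best alternative.* Econometrica 47(3), 1979.
5. R. Kleinberg, B. Waggoner and E. G. Weyl. *Descending price optimally coordinates search.* EC 2016; arXiv:1603.07682.
6. T. Ezra, M. Feldman and M. Schlesinger. *On the (in)approximability of combinatorial contracts.* arXiv:2311.18425.
7. U. Feige. *A threshold of ln n for approximating set cover.* Journal of the ACM 45(4), 1998.
8. M. R. Garey and D. S. Johnson. *Computers and Intractability.* Freeman, 1979, problem SP2.
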